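\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\title{On transcendental lattices that split off a surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand \A {\mathcal A}
\renewcommand \O {\mathcal O}
\renewcommand \P {\mathbb P}
\newcommand \Q {\mathbb Q}
\newcommand \Z {\mathbb Z}
\DeclareMathOperator \ch {ch}
\DeclareMathOperator \Pic {Pic}
\newcommand \Ktop {K_\mathrm{top}}
\newcommand \alg {\mathrm{alg}}
\newcommand \pt {\mathrm{pt}}
\newcommand \Kthreen {K3$^{[n]}$}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\begin{abstract}
With a view to the stable rationality problem for cubic fourfolds, we ask when the transcendental lattice of a variety of \Kthreen-type is a direct summand of that of a surface. It is known to be the transcendental lattice of a K3 surface exactly when the Markman--Mukai lattice has algebraic classes $u,w$ with $u.w=1$ and $u^2=0$. We show that the congruence $u^2\equiv 0 \pmod 4$ is enough to make it a direct summand. This applies to infinitely many 20-dimensional families of Hodge structures of rank 22, but not to the very general cubic fourfold.
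\end{abstract}

\maketitle

The rationality conjectures for cubic fourfolds associated with Hassett \cite{hassett} and with Galkin and Shinder \cite{gs} start from the same observation: the middle cohomology of a rational fourfold is built from that of surfaces. Quantum cohomology has since shown that the very general cubic is irrational \cite{kkpy}, that a rational cubic has the rational Hodge structure of a K3 surface \cite{guere}, and that an associated K3 surface does not guarantee rationality \cite{openai}. Stable rationality remains open, and there the original observation still applies. If a cubic $X$ is stably rational, then by \cite[Thm.~3.1]{voisin} its transcendental lattice is, up to a Tate twist, a direct summand of the transcendental lattice $T_\Sigma$ of a smooth projective surface $\Sigma$, possibly disconnected. We will say that such an integral Hodge structure \emph{splits off a surface}.

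One might expect this to be impossible for a very general Hodge structure of K3 type and rank 22, which has one more modulus than a projective K3 surface. The analogous expectation in weight one is correct: Engel, de Gaay Fortman and Schreieder \cite{efs} proved that the very general cubic threefold is not stably rational by showing that its intermediate Jacobian is not a direct factor of a product of Jacobians. The purpose of this note is to show that in weight two the expectation is false.

First let us fix the setting. A \emph{Mukai lattice} will mean a weight-2 Hodge structure of K3 type on $\tilde\Lambda=U^4\oplus(-E_8)^2$ whose algebraic part $\tilde\Lambda_\alg$ contains a positive definite plane. Its transcendental lattice is $T=\tilde\Lambda_\alg^\perp$. Examples are the Markman--Mukai lattice of a variety of \Kthreen-type \cite[\S9]{survey}, the lattice of a twisted K3 surface \cite{hs}, and the lattice $\Ktop(\A)(-1)$ of the K3 category of a cubic fourfold \cite{at}. By Addington's criterion \cite[Prop.~4]{addington}, $T$ is Hodge-isometric to the transcendental lattice of a K3 surface if and only if there are $u,w\in\tilde\Lambda_\alg$ with
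\begin{equation} \label{cond*} \tag{$*$}
u.w=1 \quad\text{and}\quad u^2=0.
\end{equation}
We weaken this to
\begin{equation} \label{cond**} \tag{$**$}
u.w=1 \quad\text{and}\quad u^2\equiv 0 \pmod 4,
\end{equation}
which can hold even when $\tilde\Lambda_\alg$ is positive definite. Say that $T$ splits off a surface \emph{at a prime $p$} if there are morphisms of Hodge structures $T\to T_\Sigma\to T$ whose composite is multiplication by an integer prime to $p$.

\begin{thm} \label{main}
Let $\tilde\Lambda$ be a Mukai lattice with transcendental lattice $T$.
\begin{enumerate}
\item[(a)] If $p$ is odd and the form on $\tilde\Lambda_\alg$ is not divisible by $p$, then $T$ splits off a surface at $p$.
\item[(b)] If there are $u,w\in\tilde\Lambda_\alg$ with $u.w$ odd and $u^2\equiv0\pmod 4$, then $T$ splits off a surface at $2$.
\item[(c)] If \eqref{cond**} holds, then $T$ splits off a surface.
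\end{enumerate}
\end{thm}

At the prime 2 the surfaces come from the following result, which produces integral algebraic cycles on varieties that need not be related to any K3 surface. We use the convention $(-1)!!=1$.

\begin{thm} \label{cycle}
Let $Y$ be a variety of \Kthreen-type with Beauville--Bogomolov form $q$ and Markman--Mukai lattice $\tilde\Lambda$, and let $v$ generate $H^2(Y,\Z)^\perp\subset\tilde\Lambda$. If $w\in\tilde\Lambda_\alg$ satisfies $v.w=1$, then there is an algebraic $2$-cycle $\xi$ on $Y$, with integer coefficients, such that
\[ \int_\xi \alpha\cup\beta \;=\; q(\alpha,\beta)\sum_{j=1}^n\binom nj\,(2j-3)!!\;(w^2)^{j-1} \]
for all $\alpha,\beta\in\langle v,w\rangle^\perp$. The sum is odd if and only if $n$ is odd.
\end{thm}

Here are two concrete cases of Theorem \ref{main}.

\begin{cor} \label{examples}
The following split off a surface.
\begin{enumerate}
\item[(a)] The transcendental lattice of a variety of K3$^{[2]}$-type with a polarization of degree $2D$ and divisibility $2$, where $D\equiv 7\pmod 8$.
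\item[(b)] The lattice $\ker(\alpha\colon T_S\to\Q/\Z)$, where $(S,H)$ is a polarized K3 surface and $\alpha$ is a Brauer class of order prime to $H^2$.
\end{enumerate}
\end{cor}

\noindent For each $D$ the varieties in (a) form a 20-dimensional family, and the very general one has transcendental lattice of rank 22.

Kulikov \cite{kulikov} proposed to prove irrationality of cubics by showing that $T_\Sigma$ is indecomposable for connected $\Sigma$. Auel, B\"ohning and von Bothmer \cite{abb} showed that this fails for the Fermat sextic. The earlier result closest to Theorem \ref{main} is Voisin's \cite[Thm.~5.6]{voisin}: a special cubic of discriminant $d\equiv2\pmod4$ has a decomposition of the diagonal, so its transcendental lattice splits off a surface. Such cubics satisfy \eqref{cond**}, as one reads off from \cite[Lem.~9]{addington}. Her proof uses the secant lines of a surface in the cubic, and the lattices have rank at most 21. The link between decomposition of the diagonal and cycles representing the Beauville--Bogomolov form is due to Shen \cite{shen}.

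We fall short of deciding the case of most interest. For a very general cubic we have $\tilde\Lambda_\alg=A_2$, which does not satisfy \eqref{cond**}, and the variety of lines has $D=3$. We do not know whether its transcendental lattice splits off a surface at 2. Corollary \ref{examples} does limit the possible proofs that it does not. They must distinguish $D=3$ from $D=7$, although the two primitive lattices have the same signature and become isometric over the unramified quadratic extension of $\Z_2$.

\subsection*{Outline}
In \S\ref{sheaf} we review Markman's twisted sheaf of rank $2n-2$ on a variety of \Kthreen-type, and compute the intersection numbers of its Chern class $c_{2n-2}$ by working on a Hilbert scheme.

In \S\ref{rescaling} we show that after rescaling the form by a $p$-adic unit, a Mukai lattice with a suitable algebraic class agrees at $p$ with that of a fourfold or a sixfold. We also explain how a 2-cycle gives a splitting.

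We prove the results above in \S\ref{proofs}.

\subsection*{Convention}
Varieties are smooth and projective over $\mathbb C$, and $n\ge2$ for varieties of \Kthreen-type. Surfaces other than K3 surfaces may be disconnected, and their cohomology is taken modulo torsion. A morphism of Hodge structures need not preserve the forms.

\section{Markman's sheaf on a variety of \texorpdfstring{\Kthreen}{K3[n]}-type} \label{sheaf}

Let $Y$ be a variety of \Kthreen-type and put $r=2n-2$. The Markman--Mukai lattice is an extension $H^2(Y,\Z)=v^\perp\subset\tilde\Lambda$, where $v$ is primitive and algebraic with $v^2=r$. Its isomorphism class is preserved by parallel transport \cite[\S9]{survey}. For the Hilbert scheme $S^{[n]}$ of a K3 surface we have $\tilde\Lambda=H^*(S,\Z)$ and $v=(1,0,1-n)$. Moreover
\[ H^2(S^{[n]},\Z)=H^2(S,\Z)\oplus\Z\delta, \]
where $2\delta$ is the class of the exceptional divisor and $\delta=\pm(1,0,n-1)$. Thus $q(\delta)=-r$ and
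\begin{equation} \label{delta}
\delta\equiv\pm v \pmod{r\tilde\Lambda}.
\end{equation}

Fix a point $x\in S^{[n]}$ with ideal sheaf $I_x$. Let $\mathcal I$ be the universal ideal sheaf on $S\times S^{[n]}$ and $\pi$ the second projection. Then
\[ E_0=\mathcal Ext^1_\pi(I_x,\mathcal I) \]
is a reflexive sheaf of rank $r$, locally free away from $x$.

For a sheaf $E$ of rank $r$, let $\kappa(E)=\ch(E)\exp(-c_1(E)/r)$. This also makes sense for a twisted vector bundle, as the $r$th root of $\ch(E^{\otimes r}\otimes\det E^{-1})$ with constant term $r$. We will only use the components $\kappa_i\in H^{2i}(Y,\Q)$ with $i<2n$, and these can be computed on the complement of a point.

\begin{thm}[Markman \cite{bb_class,stability}] \label{markman}
There are a twisted reflexive sheaf $E$ of rank $r$ on $Y$, locally free away from one point, and a parallel transport operator $g\colon H^*(S^{[n]},\Z)\to H^*(Y,\Z)$, with the following properties.
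\begin{enumerate}
\item[(a)] $\kappa_i(E)=g(\kappa_i(E_0))$ for $i<2n$.
\item[(b)] These classes are invariant under a subgroup of finite index in the monodromy group.
\item[(c)] Up to sign, the characteristic class of the projective bundle $\P(E)$ in $H^2(Y,\Z/r)$ is the reduction of $g(c_1(E_0))$, and its image in $H^2(Y,\O_Y^*)$ is the Brauer class of $E$.
\end{enumerate}
\end{thm}

Let $\hat c_i\in H^{2i}(Y,\Q)$ be the Chern classes obtained by treating $\kappa(E)$ as a Chern character. For $\eta\in H^2(Y,\Q)$, put
\[ \Xi(\eta)=\sum_{i=0}^r\hat c_i\,\eta^{r-i}\;\in\; H^{4n-4}(Y,\Q). \]
If $E$ is untwisted then
\begin{equation} \label{top_chern}
c_r(E)=\Xi\bigl(c_1(E)/r\bigr).
\end{equation}
Our aim is to compute the form that $\Xi(\eta)$ defines on $\eta^\perp$. We begin on the Hilbert scheme. The method of the next lemma is that of \cite{egl}, and its case $j=0$ is part of a more general formula of Marian, Oprea and Pandharipande \cite{mop}.

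\begin{lem} \label{hilb}
For $a\in\Pic(S)\subset H^2(S^{[n]},\Z)$ and $1\le j\le n$ we have
\[ \int_{S^{[n]}}c_{2n-2j}(E_0)\,a^{2j}=\binom nj(2j-1)!!\,q(a)^j,
\qquad \int_{S^{[n]}}c_{2n-2j+1}(E_0)\,a^{2j-1}=0. \]
Moreover $c_1(E_0)=-\delta$.
\end{lem}

\begin{proof}
Let $\gamma_k=[\O_S]-k[\O_\pt]\in K(S)$, which has rank 1, $c_1=0$ and $c_2=k$. Let $\gamma_k^{[n]}$ be the associated tautological class on $S^{[n]}$. The derived dual of $I_x$ has the same Chern character as $\gamma_n$. Hence $-R\mathcal Hom_\pi(I_x,\mathcal I)$ has the same Chern character as $\gamma_n^{[n]}+(n-2)[\O]$. Its class differs from that of $E_0$ by a class supported at $x$, so
\[ c_i(E_0)=c_i(\gamma_n^{[n]}) \qquad\text{for } i<2n. \]
Since $\O_\pt^{[n]}$ is supported in codimension 2, we get $c_1(E_0)=c_1(\O_S^{[n]})=-\delta$.

Now let the number of points vary, and consider
\[ Z(k,a)=\sum_{N\ge0}z^N\int_{S^{[N]}}c(\gamma_k^{[N]})\exp(a). \]
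If $a=c_1(L)$, then on $S^{[N]}$ we have $a=c_1(L^{[N]})-c_1(\O_S^{[N]})$, so $Z$ is defined for any surface $S$. By \cite[Thm.~4.1]{egl} its coefficients are universal polynomials in $k$, $L^2$, $L.K_S$, $K_S^2$ and $c_2(S)$. It is multiplicative under disjoint union, so its logarithm is linear in these numbers, as in \cite[Thm.~4.2]{egl}. For a K3 surface we therefore have
\[ Z(k,a)=A(z)^k\,Z(0,a) \]
for a universal series $A=1+a_1z+a_2z^2+\dotsb$.

To find $Z(0,a)$ we use Lehn's formula \cite[Thm.~4.6]{lehn}. For $i>0$ it writes $c_i(\O_S^{[N]})$ as a combination of the closures of the strata of non-reduced subschemes with prescribed multiplicities. The Hilbert--Chow morphism has positive-dimensional fibers on each of these, and $a$ is pulled back from the symmetric product. So only $i=0$ contributes, and
\[ Z(0,a)=\sum_N z^N\,\frac{(2N-1)!!\,q(a)^N}{(2N)!}=\exp\bigl(z\,q(a)/2\bigr). \]

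To find $A$ we use Markman's formula \cite[Thm.~1]{generators}, which says that the class of the diagonal in $S^{[N]}\times S^{[N]}$ is $c_{2N}$ of minus the relative $R\mathcal Hom$ between the two universal sheaves. Restricting to a point in the first factor gives $\int c_{2N}(\gamma_N^{[N]})=1$. Thus the coefficient of $z^N$ in $A^N$ is 1 for every $N\ge1$. This coefficient is $Na_N$ plus a polynomial in $a_1,\dotsc,a_{N-1}$, so these equations determine $A$, and their solution is $A=1+z$.

Taking the coefficient of $z^n$ in $Z(n,a)$, we find that
\[ \int_{S^{[n]}}c(\gamma_n^{[n]})\exp(a)=\sum_{j=0}^n\binom nj\frac{q(a)^j}{2^j\,j!}. \]
The lemma follows on comparing terms of the same degree in $a$.
\end{proof}

Define
\[ m_n(t)=\sum_{j=1}^n\binom nj(2j-3)!!\;t^{j-1}, \]
so that $m_2(t)=2+t$ and $m_3(t)=3+3t+3t^2$.

\begin{prop} \label{formula}
If $\eta,\alpha,\beta\in H^2(Y,\Q)$ and $\alpha,\beta\in\eta^\perp$, then
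\[ \int_Y\Xi(\eta)\,\alpha\beta=m_n\bigl(q(\eta)+\tfrac1r\bigr)\,q(\alpha,\beta). \]
\end{prop}

\begin{proof}
It is enough to treat $\alpha=\beta$. The monodromy group acts on $H^2(Y,\Z)$ through a subgroup of finite index in the orthogonal group \cite[\S9]{survey}. By Theorem \ref{markman}(b) and Zariski density, the polynomial $\theta\mapsto\int\hat c_i\,\theta^{2n-i}$ on $H^2(Y,\Q)$ is invariant under $SO(q)$. So it vanishes for odd $i$, and is a constant multiple of $q(\theta)^{n-i/2}$ for even $i$. By Theorem \ref{markman}(a) the constants are the same as for $E_0$ on $S^{[n]}$.

Put $\theta=\eta+t\alpha$, so that $q(\theta)=q(\eta)+t^2q(\alpha)$, and take the coefficient of $t^2$. We see that there is a polynomial $P$, depending only on $n$, such that
\[ \int_Y\Xi(\eta)\,\alpha^2=P(q(\eta))\,q(\alpha)\qquad\text{whenever }\alpha\in\eta^\perp. \]

To find $P$, take $Y=S^{[n]}$ and $E=E_0$, where $S$ has Picard rank at least 2. Let $\ell\in\Pic(S)$ be ample, and let $\alpha\in\Pic(S)$ be non-zero and orthogonal to $\ell$, so $q(\alpha)\ne0$. Let $\eta=\ell-\delta/r$. By \eqref{top_chern} applied to $E_0(\ell)$,
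\[ \Xi(\eta)=c_r(E_0(\ell))=\sum_{i=0}^r c_i(E_0)\,\ell^{r-i}. \]
Apply Lemma \ref{hilb} to $a=\ell+t\alpha$ and take the coefficient of $t^2$. The odd Chern classes contribute nothing, and
\[ \binom{2j}2\int c_{2n-2j}(E_0)\,\ell^{2j-2}\alpha^2=\binom nj(2j-1)!!\;j\,q(\ell)^{j-1}q(\alpha). \]
Dividing by $\binom{2j}2=j(2j-1)$ and summing over $j$ gives
\[ \int\Xi(\eta)\,\alpha^2=m_n(q(\ell))\,q(\alpha). \]
Now $q(\eta)=q(\ell)-1/r$, and $q(\ell)$ takes infinitely many values. So $P(y)=m_n(y+1/r)$.
\end{proof}

In dimensions 4 and 6 this gives useful cycles even when $E$ is twisted.

\begin{cor} \label{low}
Let $p$ be an odd prime. Suppose that $n=2$ and $p\ne5$, or that $n=3$ and $p=5$. Then there are an algebraic $2$-cycle $\xi$ on $Y$ and an integer $m$ prime to $p$ with $\int_\xi\alpha\beta=m\,q(\alpha,\beta)$ for all $\alpha,\beta\in H^2(Y,\Z)$.
\end{cor}

\begin{proof}
We have $\Xi(0)=\hat c_r$, and
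\[ m_2(\tfrac12)=\tfrac52,\qquad m_3(\tfrac14)=\tfrac{63}{16}. \]
In each case this is a $p$-adic unit. By Proposition \ref{formula}, it is enough to show that some multiple of $\hat c_r$ by an integer prime to $p$ is the class of an integral cycle.

The sheaf $B=\mathcal End(E)$ is coherent and untwisted, hence algebraic. Below the top degree we have $\ch(B)=\kappa(E)\kappa(E)^\vee$, where $\vee$ changes the sign of the $\kappa_i$ with $i$ odd. Recall that $\kappa_1=0$. If $n=2$, this gives $c_2(B)=4\hat c_2$. If $n=3$, it gives
\[ \ch_2(B)=8\kappa_2,\qquad \ch_4(B)=8\kappa_4+\kappa_2^2, \]
while $\hat c_4=\tfrac12\kappa_2^2-6\kappa_4$. So $\hat c_4$ is a polynomial in the Chern classes of $B$ with coefficients in $\Z[\tfrac16]$.
\end{proof}

\section{Rescaling a Mukai lattice} \label{rescaling}

Whether $T$ splits off a surface at $p$ depends only on the Hodge structure $T\otimes\Z_{(p)}$, as one sees by clearing denominators. In particular it does not depend on the form. So we are free to pass to a Hodge-similar lattice, in the sense of \cite{varesco}, and we do not need to know that the similarity is algebraic.

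\begin{prop} \label{rescale}
Let $\tilde\Lambda$ be a Mukai lattice, $p$ a prime, and $n\ge2$. Let $v\in\tilde\Lambda_\alg$ be a class of positive square, not divisible by $p$, such that
\[ c=\frac{2n-2}{v^2} \]
is a $p$-adic unit. Then there are a variety $Y$ of \Kthreen-type, with Markman--Mukai lattice $\tilde\Lambda'$, and an isomorphism of Hodge structures
\[ \tilde\Lambda\otimes\Z_{(p)}\longrightarrow\tilde\Lambda'\otimes\Z_{(p)} \]
that multiplies the form by $c$ and takes $v$ to a generator of $H^2(Y,\Z)^\perp$. In particular $T\otimes\Z_{(p)}\cong T_Y\otimes\Z_{(p)}$.
\end{prop}

\begin{proof}
Let $V$ be the rational Hodge structure $\tilde\Lambda\otimes\Q$ with its form multiplied by $c$, so that $v$ has square $2n-2$ in $V$. For every prime $l$ we have $\tilde\Lambda\otimes\Z_l\cong U^{12}\otimes\Z_l$. A multiple of a hyperbolic form over a field is hyperbolic, so $V\otimes\Q_l\cong U^{12}\otimes\Q_l$.

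We choose a lattice $\tilde\Lambda'_l\subset V\otimes\Q_l$ for each $l$. If $l=p$, or if $l$ does not divide $(2n-2)v^2$, take $\tilde\Lambda'_l=\tilde\Lambda\otimes\Z_l$. For each of the finitely many other primes, Witt's theorem gives an isometry $V\otimes\Q_l\to U^{12}\otimes\Q_l$ taking $v$ to $e+(n-1)f$, where $e,f$ is the standard basis of the first copy of $U$. Let $\tilde\Lambda'_l$ be the preimage of $U^{12}\otimes\Z_l$. In all cases $\tilde\Lambda'_l$ is even and unimodular and contains $v$ as a primitive vector.

These local lattices determine a lattice $\tilde\Lambda'\subset V$ with $\tilde\Lambda'\otimes\Z_{(p)}=\tilde\Lambda\otimes\Z_{(p)}$. It is even and unimodular of signature $(4,20)$, and contains $v$ primitively. Primitive vectors of given square in such a lattice form a single orbit. So for a K3 surface $S$ there is a lattice isometry $\tilde\Lambda'\cong H^*(S,\Z)$ taking $v$ to $(1,0,1-n)$. This is a marking of $S^{[n]}$ by $v^\perp\subset\tilde\Lambda'$.

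The period map is surjective on each component of the moduli space of marked hyperk\"ahler manifolds \cite[Thm.~8.1]{huybrechts}. So this marked manifold deforms to one, say $Y$, whose period is the given Hodge structure on $v^\perp$. Its Markman--Mukai lattice is $\tilde\Lambda'$, because the extension is preserved by parallel transport. Finally, $\tilde\Lambda'_\alg$ contains a positive definite plane, so $v^\perp$ contains an algebraic class of positive square. Hence $Y$ is projective by \cite[Thm.~3.11]{huybrechts}.
\end{proof}

Since $T_Y$ need not be unimodular at $p$, a little care is needed in passing from a cycle to a splitting.

\begin{lem} \label{splitting}
Let $Y$ be a variety of \Kthreen-type with $H^2(Y,\Z)=v^\perp\subset\tilde\Lambda$. Suppose that there are
\begin{enumerate}
\item[(a)] a class $w\in\tilde\Lambda_\alg$ with $v.w$ prime to $p$, and
\item[(b)] an algebraic $2$-cycle $\xi$ and an integer $m$ prime to $p$ with $\int_\xi\alpha\beta=m\,q(\alpha,\beta)$ for all $\alpha,\beta\in T_Y$.
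\end{enumerate}
Then $T_Y$ splits off a surface at $p$.
\end{lem}

\begin{proof}
Resolving the components of $\xi$, write $\xi=\sum a_i\,f_{i*}[\Sigma_i]$ for morphisms $f_i\colon\Sigma_i\to Y$ from smooth surfaces. Pullback gives $f_i^*\colon T_Y\to T_{\Sigma_i}$. Its adjoint is a morphism of Hodge structures
\[ f_{i*}\colon H^2(\Sigma_i,\Z)\longrightarrow H^2(Y,\Z)^\vee\cong\tilde\Lambda/\Z v, \]
where we have used that $\tilde\Lambda$ is unimodular.

Let $\tau\in T_{\Sigma_i}$. Then $f_{i*}\tau$ is transcendental, so it is represented by a class $y=t+bv\in\tilde\Lambda$ with $t\in T_Y\otimes\Q$ and $b\in\Q$. The class $t$ does not depend on the representative. Pairing with $w$ gives $b\,(v.w)=y.w\in\Z$, so
\[ (v.w)\,t=(v.w)\,y-(y.w)\,v\;\in\;\tilde\Lambda\cap(T_Y\otimes\Q)=T_Y. \]
Thus $\tau\mapsto(v.w)\,t$ is a morphism of integral Hodge structures $g_i\colon T_{\Sigma_i}\to T_Y$. For $\alpha,\beta\in T_Y$ we have
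\[ q\Bigl(\sum a_i\,g_if_i^*\alpha,\;\beta\Bigr)=(v.w)\int_\xi\alpha\beta=(v.w)\,m\,q(\alpha,\beta). \]
As $q$ is non-degenerate on $T_Y$, the composite $T_Y\to\bigoplus T_{\Sigma_i}\to T_Y$ given by $\sum a_i\,g_if_i^*$ is multiplication by $(v.w)\,m$.
\end{proof}

\section{Proofs of Theorems 1 and 2} \label{proofs}

\begin{proof}[Proof of Theorem \ref{cycle}]
Let $r=2n-2$, and let $E$ and $g$ be as in Theorem \ref{markman}. The class
\[ h=rw-v \]
is algebraic and orthogonal to $v$, so it lies in $\Pic(Y)$. It satisfies
\begin{equation} \label{qh}
q(h/r)=w^2-\tfrac1r.
\end{equation}

By \eqref{delta} we have $g(\delta)\equiv\pm v\equiv\mp h$ modulo $r\tilde\Lambda$. Since $H^2(Y,\Z)$ is primitive in $\tilde\Lambda$, the congruence $g(\delta)\equiv\mp h$ also holds modulo $rH^2(Y,\Z)$. By Lemma \ref{hilb} and Theorem \ref{markman}(c), the characteristic class of $\P(E)$ is therefore the reduction of $\pm h$. This is an integral class of type $(1,1)$, so the Brauer class of $E$ vanishes.

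Thus we may take $E$ to be an untwisted coherent sheaf, algebraic by GAGA, with $c_1(E)\equiv\pm h$ modulo $r$. The class $(c_1(E)\mp h)/r$ is integral and of type $(1,1)$, so after tensoring with a line bundle we may assume that $c_1(E)=\pm h$.

Let $\xi=c_r(E)$, taken in the Chow group of 2-cycles. By \eqref{top_chern} its cohomology class is $\Xi(\pm h/r)$. The orthogonal to $h$ in $H^2(Y,\Z)$ is $\langle v,w\rangle^\perp$. For $\alpha,\beta$ in this lattice, Proposition \ref{formula} and \eqref{qh} give
\[ \int_\xi\alpha\beta=m_n(w^2)\,q(\alpha,\beta). \]
Since $w^2$ is even, we have $m_n(w^2)\equiv n\pmod2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix a class $e\in\tilde\Lambda_\alg$ with $e^2>0$.

\smallskip
(a) Since $p$ is odd and the form is non-zero modulo $p$, there is a $v\in\tilde\Lambda_\alg$ with $v^2$ prime to $p$. After adding a large multiple of $pe$ we may assume that $v^2>0$. Take $n=2$ if $p\ne5$, and $n=3$ if $p=5$. Then $(2n-2)/v^2$ is a $p$-adic unit, so Proposition \ref{rescale} gives a variety $Y$ of \Kthreen-type with $T_Y\otimes\Z_{(p)}\cong T\otimes\Z_{(p)}$.

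The generator of $H^2(Y,\Z)^\perp$ has square 2 or 4, so it can itself serve as the class $w$ in Lemma \ref{splitting}. Corollary \ref{low} supplies the cycle. Hence $T_Y$ splits off a surface at $p$, and so does $T$.

\smallskip
(b) If $u^2\equiv4\pmod8$, put $v=u$. If $u^2\equiv0\pmod8$, put $v=u+2w$. In both cases $v^2\equiv4\pmod8$ and $v.w$ is odd. After adding a large multiple of $8e$ we may also assume that $v^2>0$. Then $v$ is not divisible by 2 and $4/v^2$ is a 2-adic unit. Proposition \ref{rescale}, with $p=2$ and $n=3$, gives a sixfold $Y$ with $T_Y\otimes\Z_{(2)}\cong T\otimes\Z_{(2)}$.

Let $v'\in\tilde\Lambda'$ be the image of $v$. Some odd multiple of the image of $w$ lies in $\tilde\Lambda'_\alg$, and its pairing with $v'$ is odd. Since $(v')^2=4$, an integral combination of this class and $v'$ gives a $w'\in\tilde\Lambda'_\alg$ with $v'.w'=1$. As $n=3$ is odd, Theorem \ref{cycle} gives a 2-cycle whose form on $T_Y$ is an odd multiple of $q$. By Lemma \ref{splitting}, $T_Y$ splits off a surface at 2, and so does $T$.

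\smallskip
(c) Consider the integers $N$ such that multiplication by $N$ on $T$ factors through some $T_\Sigma$. They form an ideal of $\Z$, because we may take disjoint unions of surfaces. If \eqref{cond**} holds, then the hypothesis of (a) holds for every odd $p$, and so does that of (b). Thus the ideal is contained in no maximal ideal, so it contains 1, and $T$ is a direct summand of some $T_\Sigma$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{examples}]
(a) Let $h$ be the polarization and let $v$ generate $H^2(Y,\Z)^\perp$, so $v^2=2$. The class $h/2$ generates the discriminant group $\Z/2$ of $H^2(Y,\Z)$, so $u=(h+v)/2$ lies in $\tilde\Lambda_\alg$. We have $u.v=1$ and $u^2=(D+1)/2\equiv0\pmod4$. Thus \eqref{cond**} holds, and Theorem \ref{main}(c) applies.

\smallskip
(b) Let $k$ be the order of $\alpha$, which is odd because $H^2$ is even. Choose a B-field lift $B\in\frac1kH^2(S,\Z)$ of $\alpha$. The Mukai lattice of the twisted K3 surface is $H^*(S,\Z)$ with period $\sigma+B\cup\sigma$, where $\sigma$ spans $H^{2,0}(S)$. Its transcendental lattice is isomorphic to $\ker\alpha$ \cite{hs}. The classes
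\[ u=(0,0,1),\qquad w=(k,kB,0),\qquad (0,H,0) \]
are algebraic. We have $u^2=0$ and $u.w=-k$, so Theorem \ref{main}(b) applies. No prime divides both $k$ and $H^2$, so Theorem \ref{main}(a) applies to every odd $p$. We conclude as in the proof of Theorem \ref{main}(c).
\end{proof}

\begin{thebibliography}{99}

\bibitem{addington}
N.~Addington, On two rationality conjectures for cubic fourfolds, \emph{Math. Res. Lett.} 23 (2016).

\bibitem{at}
N.~Addington and R.~Thomas, Hodge theory and derived categories of cubic fourfolds, \emph{Duke Math. J.} 163 (2014).

\bibitem{abb}
A.~Auel, C.~B\"ohning and H.-C.~Graf von Bothmer, The transcendental lattice of the sextic Fermat surface, \emph{Math. Res. Lett.} 20 (2013).

\bibitem{egl}
G.~Ellingsrud, L.~G\"ottsche and M.~Lehn, On the cobordism class of the Hilbert scheme of a surface, \emph{J. Algebraic Geom.} 10 (2001).

\bibitem{efs}
P.~Engel, O.~de Gaay Fortman and S.~Schreieder, Matroids and the integral Hodge conjecture for abelian varieties, arXiv:2507.15704.

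\bibitem{gs}
S.~Galkin and E.~Shinder, The Fano variety of lines and rationality problem for a cubic hypersurface, arXiv:1405.5154.

\bibitem{guere}
J.~Gu\'er\'e, On the irrationality of cubic fourfolds, arXiv:2603.04518.

\bibitem{hassett}
B.~Hassett, Special cubic fourfolds, \emph{Compositio Math.} 120 (2000).

\bibitem{huybrechts}
D.~Huybrechts, Compact hyperk\"ahler manifolds: basic results, \emph{Invent. Math.} 135 (1999); erratum, 152 (2003).

\bibitem{hs}
D.~Huybrechts and P.~Stellari, Equivalences of twisted K3 surfaces, \emph{Math. Ann.} 332 (2005).

\bibitem{kkpy}
L.~Katzarkov, M.~Kontsevich, T.~Pantev and T.~Y.~Yu, Birational invariants from Hodge structures and quantum multiplication, arXiv:2508.05105.

\bibitem{kulikov}
Vik.~S.~Kulikov, A remark on the nonrationality problem for generic cubic fourfolds, \emph{Math. Notes} 83 (2008).

\bibitem{lehn}
M.~Lehn, Chern classes of tautological sheaves on Hilbert schemes of points on surfaces, \emph{Invent. Math.} 136 (1999).

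\bibitem{mop}
A.~Marian, D.~Oprea and R.~Pandharipande, Higher rank Segre integrals over the Hilbert scheme of points, \emph{J. Eur. Math. Soc.} 24 (2022).

\bibitem{generators}
E.~Markman, Generators of the cohomology ring of moduli spaces of sheaves on symplectic surfaces, \emph{J. Reine Angew. Math.} 544 (2002).

\bibitem{survey}
E.~Markman, A survey of Torelli and monodromy results for holomorphic-symplectic varieties, in \emph{Complex and differential geometry}, Springer Proc. Math. 8, 2011.

\bibitem{stability}
E.~Markman, Stability of a natural sheaf over the cartesian square of the Hilbert scheme of points on a K3 surface, \emph{Math. Z.} 287 (2017).

\bibitem{bb_class}
E.~Markman, The Beauville--Bogomolov class as a characteristic class, \emph{J. Algebraic Geom.} 29 (2020).

\bibitem{openai}
OpenAI, Irrational cubic fourfolds with geometric K3 categories, preprint, 2026, \url{https://github.com/openai/math}.

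\bibitem{shen}
M.~Shen, Rationality, universal generation and the integral Hodge conjecture, \emph{Geom. Topol.} 23 (2019).

\bibitem{varesco}
M.~Varesco, Hodge similarities, algebraic classes, and Kuga--Satake varieties, \emph{Math. Z.} 305 (2023).

\bibitem{voisin}
C.~Voisin, On the universal $\mathrm{CH}_0$ group of cubic hypersurfaces, \emph{J. Eur. Math. Soc.} 19 (2017).

\end{thebibliography}

\end{document}
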